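\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
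\newcommand{\cO}{\mathcal{O}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\htt}{\widehat{\mathfrak{t}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\ol}{\overline}

\title{Base change over function fields without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be a cuspidal automorphic representation of a split semisimple group over a global function field, with Zariski-dense Galois parameter. B\"ockle, Feng, Harris, Khare and Thorne proved that $\Pi$ has a base change along every cyclic extension of sufficiently large prime degree $\ell$. We give a short proof of their theorem, which applies to every Galois extension of $\ell$-power degree. Base change modulo $\ell$ comes from a congruence between the kernels of two Hecke operators. The local obstructions vanish because one value of the adjoint $L$-function is non-zero. The passage to characteristic zero uses one set of Taylor--Wiles primes and a Koszul complex.
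\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Langlands functoriality predicts that an automorphic representation over a global field can be transferred to any finite separable extension of that field. For cyclic extensions of number fields, many cases are known through a comparison of trace formulas \cite{AC89,Lab99}. For split semisimple groups over function fields, B\"ockle, Feng, Harris, Khare and Thorne \cite{BFHKT} obtained such a transfer by another route, outlined for number fields by Treumann and Venkatesh \cite[\S1.3]{TV16}. One first transfers modulo the degree $\ell$ of the extension, and then applies an automorphy lifting theorem. We know of no other proof of their result. This paper keeps the two stages, but carries them out with much less machinery.

\subsection{Global base change}

Let $K$ be a global function field with constant field $\F_q$ of characteristic $p$, and let $G$ be a split semisimple group over $\F_q$, with dual group $\hG$. Let $\Pi$ be a cuspidal automorphic representation of $G(\A_K)$ over $\Qb$, with Satake parameters $s_v$. A cuspidal representation of $G(\A_{K'})$ is a \emph{weak base change} of $\Pi$ if its Satake parameter at $w\mid v$ is $s_v^{f(w/v)}$ for almost all $w$, where $f(w/v)$ is the residue degree. Given a prime $\ell'\ne p$ and an embedding $\iota\colon\Qb\to\Qb_{\ell'}$, V.~Lafforgue \cite{Laf18} attaches to $\Pi$ finitely many Galois representations valued in $\hG(\Qb_{\ell'})$, which we call its \emph{parameters}. By an \emph{$\ell$-extension} we mean a finite Galois extension of $\ell$-power degree.

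\begin{theorem}\label{thm:intro}
Assume that, for some $\iota$, some parameter of $\Pi$ has Zariski-dense image. There is a constant $c(\Pi)$ such that $\Pi$ has a cuspidal weak base change $\Pi'$ along every $\ell$-extension $K'/K$, for every prime $\ell>c(\Pi)$.
\end{theorem}

The precise form, Theorem \ref{thm:main}, adds that for every $\iota$ the parameter of $\Pi'$ is the restriction of that of $\Pi$. This gives compatibility at the ramified places. For cyclic extensions, the two statements are \cite[Theorems 1.1 and 6.3]{BFHKT}.

\subsection{Comparison with the original proof}

Four things have to be proved, and we treat each of them differently from \cite{BFHKT}.

\emph{Residual automorphy.} The original proof quotes a theorem of Feng \cite{Fen24}, which rests on Smith theory for sheaves on moduli of shtukas. We use only Hecke operators at completely split places. There the Brauer homomorphism of \cite{TV16} is restriction to a diagonal, and what we need follows by counting the orbits of an $\ell$-group (Proposition \ref{prop:smith}).

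\emph{Automorphy lifting.} In \cite[\S4]{BFHKT}, a deformation ring is identified with an integral excursion algebra by patching, following \cite{BHKT}. We only need to produce one eigenvector, at a level of our choice. A single set of Taylor--Wiles primes and a short lemma on Koszul complexes suffice (Theorem \ref{thm:lifting}). Patching, pseudocharacters, integral excursion operators and the comparison of Iwahori with spherical level all disappear.

\emph{Local obstructions.} Their vanishing for large $\ell$ is proved twice in \cite[\S5]{BFHKT}: by lowering the level of Galois representations, and by a weight-monodromy theorem for the torsion intersection cohomology of compactified moduli of shtukas. We show that they vanish once $\ell$ is prime to one non-zero value of the adjoint $L$-function (Proposition \ref{prop:local}).

\emph{The residual image.} In \cite{BFHKT} the image is described as a finite group of Lie type, using \cite{BGP}, and is then studied type by type. We prove three properties of Zariski-dense subgroups in characteristic zero, and carry them to large characteristic with an ultraproduct (Lemma \ref{lem:dense} and Proposition \ref{prop:large}).

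The deep results that we quote are the parametrization of V.~Lafforgue and Genestier--Lafforgue (Theorem \ref{thm:laf}), and the theorems of Deligne, L.~Lafforgue and Drinfeld on compatible systems recalled in \S\ref{sec:residual}. All of them also underlie \cite{BFHKT}. No result of \cite{BFHKT} or \cite{Fen24} is used, and no automorphy lifting theorem is quoted. As in \cite{BFHKT}, we give no effective bound for $c(\Pi)$. We do not revisit the local results of that paper.

Several of the tools are borrowed. The auxiliary primes are those of Taylor--Wiles \cite{TW95}, in the form given in \cite{BHKT}. That one set of them is enough was conjectured by de Smit and proved by Brochard \cite{Bro17}. Our Lemma \ref{lem:koszul} is a weak form of Brochard's criterion, and its proof adapts an argument with null-homotopies from the work of Brochard, Iyengar and Khare on derived actions \cite{BIK}; see also \cite{Iye25}. Generation of deformation rings by traces goes back to Carayol \cite{Car94}, and Proposition \ref{prop:eis} is modelled on the Eisenstein ideal of \cite{YZ17}. Treating large finite subgroups as if they were Zariski dense is an idea of Larsen--Pink \cite{LP11}. For the vanishing of obstructions at almost all primes over $\Q$, see \cite{Wes04}.

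\section{Notation and terminology}

\subsection{Notation related to fields}
Let $X$ be the smooth projective curve with function field $K$. We write $\Gamma_K$ for the absolute Galois group and $\Gamma_{K,S}$ for its maximal quotient unramified outside $S$. A place $v$ has completion $K_v$, ring of integers $\cO_v$, uniformizer $\varpi_v$, residue field $k(v)$ of order $q_v$, and geometric Frobenius $\Frob_v$. Densities are Dirichlet densities.

\subsection{Notation related to groups}
Let $r$ be the rank of $G$. Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$. The dual groups $\hT\subset\hG$ are split over $\Z$, with Lie algebras $\htt\subset\hg$. Put $\cI=\Z[\hG]^{\hG}=\Z[\hT]^W$.

Let $\Omega$ be an algebraically closed field. For $g,g'\in\hG(\Omega)$ we write $g\sim g'$ if $f(g)=f(g')$ for all $f\in\cI$, that is, if their semisimple parts are conjugate. An element is \emph{strongly regular} if it is conjugate to some $t\in\hT(\Omega)$ which has trivial stabilizer in $W$ and satisfies $\alpha(t)\ne1$ for every root $\alpha$. These elements form a dense open subset of $\hG_\Omega$. For such $t$, the image of $\Ad(t)-1$ is the sum $\bigoplus_\alpha\hg_\alpha$ of the root spaces.

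\subsection{Notation related to coefficients}
The prime $\ell$ is always different from $p$. Fix $\sqrt p\in\Qb$, which normalizes Satake transforms and parabolic induction, and fix an embedding $\Qb\to\Qb_\ell$ for each $\ell$. We let $E\subset\Qb_\ell$ be a finite extension of $\Q_\ell(\sqrt p)$, with integers $\cO$, uniformizer $\varpi$ and residue field $k$. A bar denotes reduction. We use the standard fact that a continuous homomorphism from a profinite group to the $\Qb_\ell$-points of a split reductive group can be conjugated into the $\cO$-points when $E$ is large enough \cite[Theorem 4.8]{BHKT}.

\section{Deformation problems}

\subsection{Large homomorphisms}

\begin{definition}
Let $\Gamma$ be an abstract group and $\sigma\colon\Gamma\to\hG(\Omega)$ a homomorphism, and let $\Gamma$ act on $\hg_\Omega$ through $\Ad\sigma$. We call $\sigma$ \emph{large} if the following hold.
\begin{enumerate}
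\item[(L1)] $\hg_\Omega^{\,\Gamma}=0$.
\item[(L2)] Every homomorphism $\rho\colon\Gamma\to\hG(\Omega)$ with $\rho(\gamma)\sim\sigma(\gamma)$ for all $\gamma$ is conjugate to $\sigma$.
\item[(L3)] If a cocycle $c\colon\Gamma\to\hg_\Omega$ is not a coboundary, then $c(\gamma)\notin(\gamma-1)\hg_\Omega$ for some $\gamma$ such that $\sigma(\gamma)$ is strongly regular.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dense}
Suppose that $\Omega$ has characteristic zero.
\begin{enumerate}[(i)]
\item If $V\circ\sigma$ is irreducible for every irreducible representation $V$ of $\hG_\Omega$, then $\sigma$ has Zariski-dense image.
\item If $\sigma$ has Zariski-dense image, then it is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Chevalley's theorem, the closure of the image is the stabilizer of a line in a sum of irreducible representations. The non-trivial summands have dimension greater than one, so the line projects to zero in each of them. Hence $\hG$ fixes the line.

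(ii) Property (L1) is clear. For (L2), which is essentially \cite[Proposition 6.4]{BHKT}, let $H\subset\hG\times\hG$ be the closure of the image of $(\sigma,\rho)$. Then $g\sim g'$ for all $(g,g')\in H$. So the first projection $H\to\hG$, which is surjective, has unipotent kernel $H_0$. A Levi subgroup of $H$ is therefore the graph of an endomorphism $\varphi$ of $\hG$ with $\varphi(g)\sim g$. The kernel of $\varphi$ is normal and unipotent, hence trivial. Thus $\varphi$ is an automorphism fixing every irreducible character, and so is inner. In particular the second projection is surjective, so it embeds $H_0$ as a normal unipotent subgroup of $\hG$. Hence $H_0=1$ and $\rho=\varphi\circ\sigma$.

For (L3), suppose that $c(\gamma)\in(\gamma-1)\hg_\Omega$ whenever $\sigma(\gamma)$ is strongly regular. Let $H\subset\hg\rtimes\hG$ be the closure of the image of $(c,\sigma)$. The kernel of the surjection $H\to\hG$ is a $\hG$-stable subspace of $\hg_\Omega$, hence an ideal. Over the strongly regular locus $\Ad(g)-1$ has constant rank, so the condition $Z\in(\Ad(g)-1)\hg_\Omega$ is closed there. It therefore holds for all $(Z,g)\in H$ with $g$ strongly regular. Taking $g\in\hT$, we see that our ideal lies in $\bigoplus_\alpha\hg_\alpha$, and so is zero. Thus $H$ is the graph of an algebraic cocycle on $\hG$, which is a coboundary by complete reducibility.
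\end{proof}

\subsection{Setup}\label{ssec:setup}

Until the end of \S\ref{sec:lifting}, fix a non-empty finite set $S$ of places and a continuous homomorphism $\sigma\colon\Gamma_{K,S}\to\hG(\cO)$. Write $\ad$ for the Galois module $\hg_k$. We assume:
\begin{enumerate}
\item[(H1)] The Killing form of $\hg_k$ is non-degenerate, so that $\ad$ is self-dual.
\item[(H2)] As a homomorphism to $\hG(\Fb_\ell)$, $\bs$ is large on $\Gamma_K$ and on $\Gamma_{K(\zeta_\ell)}$.
\item[(H3)] $H^0(\Gamma_{K_v},\ad(1))=0$ for all $v\in S$.
\end{enumerate}
These conditions are unaffected by enlarging $E$. We take $E$ so large that each strongly regular element in the image of $\bs$ is $\hG(k)$-conjugate to an element of $\hT(k)$.

For a finite set $Q$ of places, consider the lifts of $\bs|_{\Gamma_{K,S\cup Q}}$ to complete Noetherian local $\cO$-algebras $A$ with residue field $k$, up to conjugation by $\ker(\hG(A)\to\hG(k))$. By (L1) and Schlessinger's criterion there is a universal one, $\sigma_Q\colon\Gamma_{K,S\cup Q}\to\hG(R_Q)$, and the tangent space of $R_Q/\varpi$ is $H^1(\Gamma_{K,S\cup Q},\ad)$; see \cite[\S5]{BHKT}. Let $\fp_Q$ be the kernel of the map $R_Q\to\cO$ classifying $\sigma$.

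\subsection{Taylor--Wiles primes}

A \emph{Taylor--Wiles prime} is a place $v\notin S$ such that $q_v\equiv1\pmod\ell$ and $\bs(\Frob_v)$ is strongly regular.

\begin{lemma}\label{lem:detect}
Let $i\in\{0,1\}$ and $0\ne c\in H^1(\Gamma_K,\ad(i))$. There is a positive density set of Taylor--Wiles primes $v$ at which $c$ is unramified and $c(\Frob_v)\notin(\Frob_v-1)\ad(i)$.
\end{lemma}

\begin{proof}
The index of $\Gamma_{K(\zeta_\ell)}$ is prime to $\ell$, so $c$ remains non-zero on this subgroup, where $\ad(i)\cong\ad$. Take $\gamma\in\Gamma_{K(\zeta_\ell)}$ as in (L3), and apply Chebotarev's theorem to its class in the finite extension cut out by $\bs$, $\zeta_\ell$ and $c$.
\end{proof}

\begin{proposition}\label{prop:TW}
Let $Q$ be a finite set of Taylor--Wiles primes.
\begin{enumerate}[(i)]
\item If $\Sigma$ is a set of places of density one, disjoint from $S\cup Q$, then the elements $f(\sigma_Q(\Frob_v))$ with $f\in\cI$ and $v\in\Sigma$ generate a dense $\cO$-subalgebra of $R_Q$.
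\item For $v\in Q$, the restriction $\sigma_Q|_{\Gamma_{K_v}}$ is conjugate to a homomorphism $\psi_v\colon\Gamma_{K_v}\to\hT(R_Q)$.
\item One can choose $Q$ so that $\fp_Q$ is generated by $r\,\#Q$ elements, also after any enlargement of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) It is enough to show that a map $R_Q\to k[\epsilon]$ given by a non-zero class $c$ sends one of these elements outside $k$. Choose $v\in\Sigma$ as in Lemma \ref{lem:detect}. Then $(1+\epsilon c(\Frob_v))\bs(\Frob_v)$ is conjugate to $(1+\epsilon Z)t$, with $t\in\hT(k)$ strongly regular and $0\ne Z\in\htt_k$. The map $\hT\to\hT/W$ is \'etale at $t$, so some $f\in\cI$ has non-zero derivative in the direction $Z$.

(ii) The image of inertia is pro-$\ell$, so the restriction is tame. Let $\phi$ and $\tau$ be the images of an arithmetic Frobenius and of a generator of tame inertia; thus $\phi\tau\phi^{-1}=\tau^{q_v}$. The conjugation map $\hG\times\hT\to\hG$ is smooth over the strongly regular locus, so we may assume $\phi\in\hT(R_Q)$. Let $\fm_R$ be the maximal ideal of $R_Q$, and $J\subset\fm_R$ the smallest ideal modulo which $\tau$ lies in $\hT$. Modulo $\fm_RJ$, write $\tau=t(1+Z)$ with $t\in\hT$ and $Z\in\bigoplus_\alpha\hg_\alpha\otimes J/\fm_RJ$. The two factors commute because $\ol t=1$, and the relation gives $\Ad(\ol\phi)Z=q_vZ=Z$. Hence $Z=0$, so $J=\fm_RJ$ and $J=0$.

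(iii) By Lemma \ref{lem:detect}, we can choose $Q$ so that the finite group $H^1(\Gamma_{K,S},\ad(1))$ injects into $\bigoplus_{v\in Q}H^1(\Gamma_{K_v},\ad(1))$. A class in $H^1(\Gamma_{K,S\cup Q},\ad(1))$ that is locally trivial at $Q$ is unramified at $Q$, and is therefore zero. By Poitou--Tate duality \cite[I.4.10]{Mil06}, $H^2(\Gamma_{K,S\cup Q},\ad)$ then injects into the sum of the local groups $H^2(\Gamma_{K_v},\ad)$ over $S\cup Q$. The global Euler characteristic is zero \cite[I.5.1]{Mil06}, so (L1), local duality and (H3) give
\[
\dim H^1(\Gamma_{K,S\cup Q},\ad)=\dim H^2(\Gamma_{K,S\cup Q},\ad)\le\sum_{v\in S\cup Q}\dim H^0(\Gamma_{K_v},\ad(1))=r\,\#Q .
\]
As $R_Q=\cO\oplus\fp_Q$, the left side is the dimension of $\fp_Q/\fm_R\fp_Q$.
\end{proof}

\section{Automorphy lifting}\label{sec:lifting}

\subsection{Spaces of automorphic forms}

For an open subgroup $U=\prod_vU_v$ of $\prod_vG(\cO_v)$, let $C_c(U,A)$ be the module of finitely supported functions $G(K)\backslash G(\A_K)/U\to A$. By Harder's theorem \cite{Har74}, the $\cO$-valued cusp forms of level $U$ form a finitely generated submodule $C_\cusp(U,\cO)\subset C_c(U,\cO)$. Over $\Qb_\ell$ it becomes a direct sum of spaces $\pi^U$, with $\pi$ irreducible, cuspidal and defined over $\Qb$.

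Let $U(N)$ be the principal congruence subgroup of an effective divisor $N\ne0$. For each $x\in G(\A_K)$,
\begin{equation}\label{eq:stab}
x^{-1}G(K)x\cap U(N)\ \text{ is a finite $p$-group},
\end{equation}
since it is discrete and compact, and embeds in the pro-$p$ group $U(N)_v$ for $v$ in the support of $N$.

For a set $\Sigma$ of places, let $\TT_\Sigma$ be the tensor product of the spherical Hecke algebras over $\cO$ at the places of $\Sigma$. It acts at level $U$ if $U_v=G(\cO_v)$ for all $v\in\Sigma$. The Satake isomorphism identifies each factor with $\cI\otimes\cO$. So a representation $\rho\colon\Gamma_K\to\hG(A)$ over an $\cO$-algebra $A$, unramified at $\Sigma$, defines a character $\theta_\rho\colon\TT_\Sigma\to A$ by evaluation at the elements $\rho(\Frob_v)$. In this section $\Sigma$ has density one and is disjoint from $S$, and we put $\fm=\ker\theta_{\bs}$.

\subsection{Lafforgue's parametrization}

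Let $L$ be a split reductive group over $\F_q$, and $\pi$ a cuspidal representation of $L(\A_K)$ over $\Qb_\ell$ with central character of finite order. V.~Lafforgue decomposes the space of cusp forms into summands indexed by conjugacy classes of continuous homomorphisms $\rho\colon\Gamma_K\to\hL(\Qb_\ell)$. The \emph{parameters} of $\pi$ index the summands in which $\pi$ occurs.

\begin{theorem}[{\cite{Laf18}, \cite[Th\'eor\`eme 0.1]{GL}}]\label{thm:laf}
Let $\rho$ be a parameter of $\pi$, and let $v$ be a place.
\begin{enumerate}[(i)]
\item If $\pi_v$ is unramified, then $\rho$ is unramified at $v$, and the semisimple part of $\rho(\Frob_v)$ is the Satake parameter of $\pi_v$.
\item The semisimplification of $\rho$ on the Weil group at $v$ depends only on $\pi_v$. If $\pi_v$ is a subquotient of a normalized principal series $\Ind\chi$, it is the parameter given to $\chi$ by local class field theory.
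\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $\rho\colon\Gamma_K\to\hG(\Qb_\ell)$ be continuous and unramified at $\Sigma$. If $\theta_\rho$ reduces to $\theta_{\bs}$, then, after enlarging $E$, some conjugate of $\rho$ is a lift of $\bs$ to $\hG(\cO)$.
\end{lemma}

\begin{proof}
Conjugate $\rho$ into $\hG(\cO)$. By Chebotarev's theorem, $\ol\rho(\gamma)\sim\bs(\gamma)$ for all $\gamma$. By (L2), $\ol\rho$ is conjugate to $\bs$ under $\hG(\Fb_\ell)$, and the conjugating element lifts because $\hG$ is smooth.
\end{proof}

\begin{proposition}\label{prop:eis}
Suppose that $U_v=G(\cO_v)$ for all $v\in\Sigma$. Then some $h_0\in\TT_\Sigma\smallsetminus\fm$ maps $C_c(U,\cO)$ into $C_\cusp(U,\cO)$.
\end{proposition}

\begin{proof}
Identify $\Qb_\ell$ with $\mathbb C$ so that $\sqrt p>0$. We recall the decomposition by cuspidal support \cite[II.1.12, II.2.4]{MW95}. In $L^2(G(K)\backslash G(\A_K)/U)$, the orthogonal complement of the cusp forms is the closed span of the pseudo-Eisenstein series attached to pairs $(L,\pi)$, where $L$ is a proper standard Levi subgroup and $\pi$ is cuspidal on $L(\A_K)$. These series are formed, Hecke-equivariantly, from sections of the family $\Ind(\pi\otimes\xi)^U$. Here $\xi$ runs over the characters of the lattice $\Lambda=L(\A_K)/L(\A_K)^1$. After twisting by some $\xi$, we may assume that $\pi$ has central character of finite order. By Harder's theorem, finitely many pairs suffice at level $U$. It is therefore enough to find, for each pair, an element of $\TT_\Sigma\smallsetminus\fm$ that kills every $\Ind(\pi\otimes\xi)^U$; we then take $h_0$ to be the product.

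For $v\in\Sigma$, the Satake parameter $t_v$ of $\pi_v$ lies in $\hT(\Zb_\ell)$, by Theorem \ref{thm:laf}(i). An element $h\in\TT_\Sigma$ acts on $\Ind(\pi\otimes\xi)^U$ by $\xi(\Theta(h))$, where the homomorphism $\Theta\colon\TT_\Sigma\to\Zb_\ell[\Lambda]$ is given at $v$ by restricting
\[
\cO[X_*(T)]\to\Zb_\ell[\Lambda],\qquad[\mu]\mapsto\mu(t_v)\,[\mu(\varpi_v)]
\]
to the $W$-invariants. The ring $\cO[X_*(T)]$ is integral over its $W$-invariants, and the $\mu(\varpi_v)$ form a subgroup of finite index in $\Lambda$. So $\Theta$ is integral.

Suppose that $\ker\Theta\subset\fm$. Then a maximal ideal of $\Zb_\ell[\Lambda]$ lies over $\fm$, and it is given by a character $\Lambda\to\Fb_\ell^\times$. Let $\xi$ be the Teichm\"uller lift of this character, and let $\rho\colon\Gamma_K\to\hL(\Qb_\ell)\subset\hG(\Qb_\ell)$ be a parameter of $\pi\otimes\xi$. By Lemma \ref{lem:lift}, $\rho$ is conjugate to a lift of $\bs$. But $\Ad\rho$ fixes the non-zero Lie algebra of the centre of $\hL$, so $\ad$ has non-zero invariants. This contradicts (L1). Hence $\ker\Theta$ contains an element outside $\fm$.
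\end{proof}

\subsection{A substitute for patching}

\begin{lemma}\label{lem:koszul}
Let $R$ be a local $\cO$-algebra, $\fp$ a proper ideal generated by $g$ elements, and $\Delta=(\Z/\ell\Z)^g$. Let $M\ne0$ be an $R[\Delta]$-module which is finite and free over $\cO[\Delta]$. Suppose that each element of $\Delta$ acts on $M$ as an element of $1+\fp$. Then $\fp$ kills a non-zero element of $M$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_g$ generate $\Delta$ and put $y_i=a_i-1$. The ring $A=\cO[\Delta]$ is local, with maximal ideal $\fn=(\varpi,y_1,\dots,y_g)$, and the $y_i$ form a basis of $\fn/(\varpi,\fn^2)$.

The Koszul complex of the generators of $\fp$ on $M$ consists of finite free $A$-modules in degrees $0,\dots,g$. It has $H_0=M/\fp M\ne0$ and $H_g=M[\fp]$. Every element of $\fp$, and hence every $y_i$, acts on it null-homotopically. After removing a contractible summand we obtain a complex $(F,d)$ with $dF\subset\fn F$, and $A$-linear maps $h_i$ of degree one with
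\[
dh_i+h_id=y_i .
\]
Choose bases and write $d\equiv\sum_jy_jd_j$ modulo $(\varpi,\fn^2)$, where the $d_j$ are matrices over $k$. Comparing coefficients of $y_j$ shows that, on $F/\fn F$, the operator $d_jh_i+h_id_j$ is $1$ if $i=j$ and $0$ otherwise.

Take $m\in F_0\smallsetminus\fn F_0$ and put $u=h_1\cdots h_gm\in F_g$. The $d_j$ vanish in degree zero, so these relations give $d_g\cdots d_1u=m$ in $F/\fn F$. Thus $u$ is part of a basis of $F_g$, and $\nu u\ne0$ for $\nu=\sum_{a\in\Delta}a$. Since $y_i\nu=0$, the map $d$ anticommutes with each $h_i$ on $\nu F$. Therefore $d(\nu u)=\pm h_1\cdots h_gd(\nu m)=0$, and $H_g\ne0$.
\end{proof}

\subsection{The automorphy lifting theorem}

\begin{theorem}\label{thm:lifting}
Assume \textup{(H1)--(H3)}. Let $N$ be an effective divisor with support $S$, and suppose that the annihilator of $C_c(U(N),\cO)$ in $\TT_\Sigma$ is contained in $\fm$. Then some cuspidal representation of $G(\A_K)$ has a parameter $\rho$ with $\rho(\gamma)\sim\sigma(\gamma)$ for all $\gamma\in\Gamma_K$.
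\end{theorem}

\begin{proof}
Choose $Q$ as in Proposition \ref{prop:TW}(iii), and remove it from $\Sigma$. This preserves the hypothesis, since it replaces $\TT_\Sigma$ by a subalgebra. Let $U_0\subset U(N)$ consist of the elements that reduce into $B(k(v))$ at each $v\in Q$, and let $U$ be the kernel of the natural surjection
\[
U_0\to\Delta:=\prod_{v\in Q}T(k(v))/T(k(v))^\ell\cong(\Z/\ell\Z)^{r\#Q}.
\]

\emph{Step 1: a free module.} Put $C=C_\cusp(U,\cO)_\fm$. It is a direct summand of $C_\cusp(U,\cO)$, on which $\TT_\Sigma$ acts through a finite $\cO$-algebra. If $C$ were zero, some $h\notin\fm$ would kill $C_\cusp(U,\cO)$. With $h_0$ as in Proposition \ref{prop:eis}, $hh_0$ would then kill $C_c(U,\cO)\supset C_c(U(N),\cO)$, contrary to the hypothesis. So $C\ne0$.

By \eqref{eq:stab}, $\Delta$ acts freely on $G(K)\backslash G(\A_K)/U$, so $C_c(U,\cO)$ is free over $\cO[\Delta]$. Its localization at $\fm$ is thus flat, and equals $C$ by Proposition \ref{prop:eis}. Hence $C$ is finite and free over $\cO[\Delta]$.

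\emph{Step 2: the action of $R_Q$.} Write $C\otimes\Qb_\ell=\bigoplus_{j=1}^n\pi_j^U$, and let $\rho_j$ be a parameter of $\pi_j$. It is unramified outside $S\cup Q$. By Lemma \ref{lem:lift}, after enlarging $E$ we may assume that every $\rho_j$ lifts $\bs$. We get a map $R_Q\to\cO^n$, whose composite with $\theta_{\sigma_Q}\colon\TT_\Sigma\to R_Q$ gives the action of $\TT_\Sigma$ on $C$. The image of $\TT_\Sigma$ is dense in $R_Q$ by Proposition \ref{prop:TW}(i), and closed in $\cO^n$. So $R_Q$ and $\TT_\Sigma$ have the same image in $\cO^n$. Thus $R_Q$ acts on $C$ by Hecke operators, with each $h\in\TT_\Sigma$ acting as $\theta_{\sigma_Q}(h)$.

\emph{Step 3: the action of $\Delta$.} For $v\in Q$, let $T_v^+$ be the set of $t\in T(K_v)$ with $|\alpha(t)|_v\le1$ for all positive roots $\alpha$. It generates the group $T(K_v)$. For $t\in T_v^+$ let $u_t$ be the operator $[U_vtU_v]$. When $t\in T(\cO_v)$, this is the action of the image of $t$ in $\Delta$. By \cite[\S4.1]{Cas} and \cite[Proposition 6.7]{MP96}, the $U_v$-invariants of an admissible representation map isomorphically onto the $(T(K_v)\cap U_v)$-invariants of its normalized Jacquet module. Under this map $u_t$ becomes $\delta_B(t)^{-1/2}t$, where $\delta_B$ is the modulus character.

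In particular, $R_Q$ and all the $u_t$ generate a commutative finite $\cO$-algebra of operators on $C$. Let $M\ne0$ be the localization of $C$ at one of its maximal ideals. As a direct summand of $C$, it is free over $\cO[\Delta]$.

By local class field theory, regard the map $\psi_v$ of Proposition \ref{prop:TW}(ii) as a character $T(K_v)\to R_Q^\times$. Let $x$ be a system of eigenvalues of our operators on $M\otimes\Qb_\ell$. It occurs in some $\pi_j^U$, and $x\circ\sigma_Q$ is conjugate to $\rho_j$. By Frobenius reciprocity, $\pi_{j,v}$ embeds in a principal series $\Ind\chi$ with $x(u_t)=\delta_B(t)^{-1/2}\chi(t)$. Two homomorphisms into $\hT$ which are conjugate under $\hG$ are conjugate under $W$. So Theorem \ref{thm:laf}(ii) provides $w_v\in W$ such that
\begin{equation}\label{eq:lgc}
x(u_t)=\delta_B(t)^{-1/2}\,x\bigl(\psi_v(w_vt)\bigr)\qquad\text{for all }t\in T_v^+.
\end{equation}
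Reduce this identity modulo the maximal ideal of $\Zb_\ell$. It shows that $\ol x$ takes values in $k$, so $\ol x$ is determined by the chosen maximal ideal. The $W$-conjugates of $\ol\psi_v$ are distinct, because $\bs(\Frob_v)$ is strongly regular. Hence $w_v$ does not depend on $x$.

Now let $t\in T(\cO_v)$. The operators $u_t$ and $\psi_v(w_vt)$ on $M\otimes\Qb_\ell$ commute and are semisimple, so \eqref{eq:lgc} shows that they are equal. Moreover $\psi_v(w_vt)\in1+\fp_Q$, because $\sigma$ is unramified at $v$. Thus $\Delta$ acts on $M$ through elements of $1+\fp_Q$.

\emph{Step 4: conclusion.} Lemma \ref{lem:koszul} gives a non-zero cusp form in $M$ killed by $\fp_Q$. The algebra $\TT_\Sigma$ acts on it by $\theta_\sigma$, so $\theta_{\rho_j}=\theta_\sigma$ for some $j$. Chebotarev's theorem finishes the proof.
\end{proof}

\section{Residual representations at large primes}\label{sec:residual}

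From now on $\Pi$ is as in Theorem \ref{thm:intro}. Choose $N\ne0$ with $\Pi^{U(N)}\ne0$, and let $S$ be its support. For each $\ell$ choose a parameter $\sigma_\ell\colon\Gamma_{K,S}\to\hG(\cO)$ of $\Pi$. This section verifies the hypotheses of \S\ref{ssec:setup}.

\begin{theorem}\label{thm:hyp}
There is a constant $c(\Pi)\ge p$ with the following property. For every prime $\ell>c(\Pi)$ and every $\ell$-extension $K'/K$, the restriction $\sigma_\ell|_{\Gamma_{K'}}$ satisfies \textup{(H1)--(H3)} for the set $S'$ of places above $S$.
\end{theorem}

Condition (H1) excludes finitely many primes. Conditions (H2) and (H3) follow from Propositions \ref{prop:large} and \ref{prop:local}. In both, we pass from $K$ to $K'$ by the following fact:
\begin{equation}\label{eq:fixed}
\text{a finite $\ell$-group acting on a non-zero $\F_\ell$-vector space fixes a non-zero vector.}
\end{equation}

\subsection{Compatible systems}\label{ssec:compatible}

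Let $V$ be an irreducible representation of $\hG_\Q$. Its composite with a Zariski-dense parameter of $\Pi$ is irreducible and has trivial determinant. We quote two results on such representations.
\begin{itemize}
\item L.~Lafforgue \cite[Th\'eor\`eme VII.6]{Laf02}: it is pure of weight zero, and its Frobenius polynomials have coefficients in a number field. For every $\ell$ and every embedding $\Qb\to\Qb_\ell$, they are the Frobenius polynomials of an irreducible representation over $\Qb_\ell$.
\item Drinfeld \cite[Proposition E.10.1]{Dri18}: all but finitely many members of such a compatible system have irreducible reduction over $\Fb_\ell$.
\end{itemize}
By the first result and Chebotarev's theorem, $V\circ\rho$ is irreducible for every parameter $\rho$ of $\Pi$, with respect to any embedding $\iota$. By Lemma \ref{lem:dense}, $\Pi$ therefore has a single parameter $\sigma_{\Pi,\iota}$ for each $\iota$, and its image is Zariski dense.

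\subsection{Largeness of the residual image}

\begin{proposition}\label{prop:large}
For all but finitely many $\ell$, the restriction $\bs_\ell|_{\Gamma_{K''}}$ is large whenever $K'/K$ is an $\ell$-extension and $K''/K'$ is an abelian extension, possibly infinite.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $K''_\ell/K'_\ell$ for infinitely many $\ell$, and fix a non-principal ultrafilter on this set of primes. We say ``most $\ell$'' for a set in the ultrafilter. Let $\Omega$ and $\Gamma''\subset\Gamma'\subset\Gamma$ be the ultraproducts of the fields $\Fb_\ell$ and of the groups $\Gamma_{K''_\ell}\subset\Gamma_{K'_\ell}\subset\Gamma_K$. Then $\Omega$ is algebraically closed of characteristic zero, and the $\bs_\ell$ define a homomorphism $\sigma\colon\Gamma\to\hG(\Omega)$.

Each irreducible representation $V$ of $\hG_\Omega$ has a model over $\Z$. By Drinfeld's theorem $V\circ\bs_\ell$ is irreducible for most $\ell$, so $V\circ\sigma$ is irreducible. By Lemma \ref{lem:dense}(i), $\sigma(\Gamma)$ is Zariski dense. In particular, $\Gamma_K$ has no non-zero invariants in $\hg_{\Fb_\ell}$ for most $\ell$. By \eqref{eq:fixed} neither has $\Gamma_{K'_\ell}$, so $\hg_\Omega^{\,\Gamma'}=0$. The closure of $\sigma(\Gamma')$ is normal in $\hG$, and a proper closed normal subgroup centralizes a simple factor of $\hg_\Omega$. Hence $\sigma(\Gamma')$ is dense. So is $\sigma(\Gamma'')$, since it contains the commutator subgroup of $\sigma(\Gamma')$.

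By Lemma \ref{lem:dense}(ii), $\sigma|_{\Gamma''}$ is large. On the other hand, one of (L1)--(L3) fails on $\Gamma_{K''_\ell}$ for most $\ell$, as witnessed by vectors, homomorphisms or cocycles. The relation $\sim$ and strong regularity are defined by finitely many polynomial conditions over $\Z$. By \L o\'s's theorem, the ultraproduct of the witnesses violates the same property for $\sigma|_{\Gamma''}$. This is a contradiction.
\end{proof}

\subsection{Vanishing of the local obstructions}

\begin{proposition}\label{prop:local}
For all but finitely many $\ell$, we have $H^0(\Gamma_{K'_w},\ad(1))=0$ for every $\ell$-extension $K'/K$ and every place $w$ above $S$.
\end{proposition}

\begin{proof}
By \eqref{eq:fixed}, applied to $\Gal(K'_w/K_v)$, we may take $K'=K$. Let $Y=(X\smallsetminus S)_{\Fb_q}$, and let $\cF$ be the lisse sheaf defined by $\Ad\sigma_\ell$ on $\hg_\cO$, so that $\cF/\varpi=\ad$. For large $\ell$, Proposition \ref{prop:large} with $K''=K\Fb_q$ gives $H^0(Y,\ad)=0$. Then $H^2_c(Y,\ad)=0$ by (H1) and duality, and $H^0_c(Y,\ad)=0$ because $Y$ is affine. So the compactly supported cohomology of $\cF$ is a free $\cO$-module in degree one, with reduction $H^1_c(Y,\ad)$. Grothendieck's trace formula gives
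\[
\det\bigl(1-z\Frob\mid H^1_c(Y,\cF)\bigr)=\prod_{v\notin S}\det\bigl(1-z^{\deg v}\Ad(s_v)\bigr)^{-1}=:\cL(z).
\]
Thus $\cL$ is a polynomial over $\Qb$, independent of $\ell$. As $\cF$ is pure of weight zero, the inverse roots of $\cL$ have absolute value at most $\sqrt q$ \cite[Th\'eor\`eme 3.3.1]{Del80}. Therefore $\cL(q^{-1})$ is a non-zero algebraic number, and so is an $\ell$-adic unit for almost all $\ell$.

For such $\ell$, Frobenius fixes no non-zero vector in $H^1_c(Y,\ad(1))$. Since $H^0(Y,\ad(1))=0$, the boundary map
\[
\bigoplus_{y\in S(\Fb_q)}\ad(1)^{I_y}\longrightarrow H^1_c(Y,\ad(1))
\]
is injective, where $I_y$ is the inertia group at $y$. The Frobenius invariants of its source are $\bigoplus_{v\in S}H^0(\Gamma_{K_v},\ad(1))$, so this group is zero.
\end{proof}

\section{Global base change}

Let $K'/K$ be an $\ell$-extension with group $P$, and let $N'$ be the pullback of $N$. Let $\Sigma$ be the set of places of $K'$ above the places $v\notin S$ that split completely. It has density one among the places of $K'$. We use the notation of \S\ref{sec:lifting} over $K'$, with $\sigma=\sigma_\ell|_{\Gamma_{K'}}$.

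\subsection{Base change modulo $\ell$}

\begin{proposition}\label{prop:smith}
If $h\in\TT_\Sigma$ kills $C_c(U(N'),\cO)$, then $\theta_{\bs}(h)=0$.
\end{proposition}

\begin{proof}
The group $P$ acts on $\TT_\Sigma$ by permuting the factors above each place of $K$, and $\theta_{\bs}$ is $P$-invariant. Replacing $h$ by the product of its conjugates raises $\theta_{\bs}(h)$ to the power $\#P$. So we may assume that $h$ is $P$-invariant. Regard $h$ as a function on $G(\A_{K'})$, bi-invariant under $U(N')$. Since $U(N')\cap G(\A_K)=U(N)$, its restriction $h_K$ to $G(\A_K)$ is a Hecke operator of level $U(N)$.

The operator $h$ is zero, so its kernel vanishes: $\sum_{\gamma\in G(K')}h(x^{-1}\gamma y)=0$ for all $x,y$. When $x,y\in G(\A_K)$, the summand is constant on the $P$-orbits in $G(K')$. Every orbit outside $G(K)$ has size divisible by $\ell$, so
\[
\sum_{\gamma\in G(K)}h_K(x^{-1}\gamma y)\equiv0\pmod\ell .
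\]
By \eqref{eq:stab}, these sums are the matrix entries of $h_K$ up to powers of $p$. Hence $h_K$ kills $C_c(U(N),k)$.

After enlarging $E$, scale a non-zero form in $\Pi^{U(N)}$ to obtain $f\in C_\cusp(U(N),\cO)$ with $\ol f\ne0$. Let $\varphi=\ol f^{\,\#P}$ be the pointwise power, a non-zero element of $C_c(U(N),k)$. It remains to show that, for every $P$-invariant $h\in\TT_\Sigma$,
\[
h_K\varphi=\theta_{\bs}(h)\,\varphi .
\]
The characteristic functions of double cosets form a basis of $\TT_\Sigma$ permuted by $P$, so we may take $h$ to be the sum over one orbit. If the orbit has more than one element, its disjoint double cosets contain no fixed point of $P$, and its size is divisible by $\ell$. Then both sides vanish. Otherwise $h=\bigotimes_v\bigotimes_{w\mid v}e_v$, where $e_v$ is the characteristic function of a double coset in $G(K_v)$, and $h_K=\bigotimes_ve_v$. If $h_Kf=af$, then $\theta_{\bs}(h)=\ol a^{\,\#P}$ by Theorem \ref{thm:laf}(i). Also $h_K\varphi=\ol a^{\,\#P}\varphi$, because raising to the power $\#P$ is additive in characteristic $\ell$.
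\end{proof}

\subsection{Base change in characteristic zero}

\begin{theorem}\label{thm:main}
Let $\Pi$ be as in Theorem \ref{thm:intro} and $c(\Pi)$ as in Theorem \ref{thm:hyp}. Let $\ell>c(\Pi)$ be prime, and let $K'/K$ be an $\ell$-extension. Then $\Pi$ has a cuspidal weak base change $\Pi'$ to $G(\A_{K'})$, defined over $\Qb$. For every $\ell'\ne p$ and every $\iota\colon\Qb\to\Qb_{\ell'}$, the unique parameter of $\Pi'$ is $\sigma_{\Pi,\iota}|_{\Gamma_{K'}}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hyp} and Proposition \ref{prop:smith}, Theorem \ref{thm:lifting} applies over $K'$. Let $\Pi'$ be a model over $\Qb$ of the cuspidal representation that it provides. Suppose that $\Pi'$ is unramified at a place $w$ above $v\notin S$. By Theorem \ref{thm:laf}(i), its Satake parameter is the semisimple part of $\sigma_\ell(\Frob_w)$, namely $s_v^{f(w/v)}$. So $\Pi'$ is a weak base change.

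Now let $\rho$ be a parameter of $\Pi'$ with respect to any $\iota$. By Chebotarev's theorem, $\rho(\gamma)\sim\sigma_{\Pi,\iota}(\gamma)$ for all $\gamma\in\Gamma_{K'}$. By \S\ref{ssec:compatible} and the connectedness of $\hG$, the group $\sigma_{\Pi,\iota}(\Gamma_{K'})$ is Zariski dense. By Lemma \ref{lem:dense}(ii), $\rho$ is conjugate to $\sigma_{\Pi,\iota}|_{\Gamma_{K'}}$.
\end{proof}

\begin{remark}
The whole $\Pi'$-isotypic space thus lies in the summand of Lafforgue's decomposition indexed by $\sigma_{\Pi,\iota}|_{\Gamma_{K'}}$. By Theorem \ref{thm:laf}(ii), the semisimple local parameter of $\Pi'_w$ is the restriction of that of $\Pi_v$ at every place $w\mid v$, ramified or not.
\end{remark}

\begin{remark}
If $K'/K$ is unramified outside $S$, for instance if it is a constant field extension, then no Taylor--Wiles primes are needed. Indeed, the proof of Proposition \ref{prop:local} and Poincar\'e duality give $H^1(\Gamma_{K,S},\ad)=0$. All composition factors of $k[P]$ are trivial, so $H^1(\Gamma_{K',S'},\ad)=0$ by Shapiro's lemma. Hence $R_\emptyset=\cO$ over $K'$, and the proof of Theorem \ref{thm:lifting} ends after Step 2.
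\end{remark}

\end{document}
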